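\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\scrc}{\mathcal{C}}
\newcommand{\scrf}{\mathcal{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\codim}{\operatorname{codim}}

\title[Finite covers and Casson-Gordon invariants]
{Finite covers and $(1)$-solvable knots with vanishing Casson-Gordon invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Taehee Kim used $L^{(2)}$-signatures to show that the quotient
$\scrf_{(1.0)}/\scrf_{(1.5)}$ of the Cochran-Orr-Teichner filtration
contains a subgroup of infinite rank on which Casson-Gordon invariants
vanish. We give an elementary proof. A relation among our knots would
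produce a closed 4-manifold of signature zero that has a finite cover of
nonzero signature. The argument needs no $L^{(2)}$-theory, Blanchfield
forms, or knot signatures.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\scrc$ be the group of topological concordance classes of knots in
$S^3$. Cochran, Orr, and Teichner \cite{COT1} filtered it by subgroups
\[
\cdots\subset\scrf_{(1.5)}\subset\scrf_{(1.0)}\subset\scrf_{(0.5)}
\subset\scrf_{(0)}\subset\scrc
\]
and proved that Casson-Gordon invariants \cite{CG2} vanish on
$\scrf_{(1.5)}$. Taehee Kim \cite{K} showed that the converse is far from
true. We give a short and elementary proof of his theorem. Write $\Phi_n$
for the $n$th cyclotomic polynomial.

\begin{thm}[Main Theorem, \cite{K}]
\label{thm:main}
The group $\scrf_{(1.0)}/\scrf_{(1.5)}$ contains a subgroup of infinite
rank represented by knots with vanishing Casson-Gordon invariants. More
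precisely, let $n$ be divisible by three distinct primes. There are
$(1)$-solvable knots $K_1,K_2,\dots$ with a common Seifert form and with
Alexander polynomial $\Phi_n(t)^2$ such that:
\begin{itemize}
\item[(i)] no nontrivial linear combination of the $K_i$ is
$(1.5)$-solvable;
\item[(ii)] for every linear combination of the $K_i$, all prime power
branched cyclic covers are homology spheres and all Casson-Gordon
invariants vanish.
\end{itemize}
\end{thm}

\noindent Kim treats $n=30$ in detail and remarks on the other values of
$n$. As he points out, the theorem and \cite[Theorems 8.4 and 8.8]{COT1}
show that the vanishing of Casson-Gordon invariants does not guarantee a
Whitney tower of height $(1.5)$.

Kim's proof starts with a ribbon knot whose Alexander module is found by
reducing a $16\times16$ matrix. He ties into it knots whose signature
integrals are linearly independent. He then applies the obstruction theory
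of \cite{COT1,COT2}, which involves Blanchfield forms, a universal
metabelian group, and a vanishing theorem for von Neumann
$\rho$-invariants. Later work has streamlined arguments of this type. The
closest results are the splitting theorem of \cite{KK} and Davis's additive
sliceness obstruction for knots with anisotropic Blanchfield form \cite{D}.
Both still rest on $L^{(2)}$-theory. Friedl \cite{Fr1,Fr2} approximated
metabelian $\rho$-invariants by finite dimensional ones. His sliceness
obstructions are built from prime power covers, and he uses the other covers
to obstruct ribbonness. Cha \cite{Cha} obstructs solvability by means of
iterated $p$-covers. For the knots above, we have to use cyclic covers whose
degree is not a prime power.

Our proof uses only the ordinary signature, and it takes nothing from
\cite{COT1,COT2} beyond the filtration itself. A linear combination of the
$K_i$ comes with an explicit $(1)$-solution $V$. If it also had a
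$(1.5)$-solution $W$, then $X=V\cup-W$ would be a closed manifold of
signature zero. We arrange that a certain loop $y$ in $V$ is nonzero in the
mod $p$ Alexander module of $X$, whatever $W$ may be. For suitable $N$, the
$N$-fold cyclic cover of $X$ then has a $p$-fold cover $\widetilde X$ that
unwraps $y$. In $\widetilde X$, spheres coming from $V$ give an excess of
positive classes that grows linearly with $N$, while $W$ can compensate only
by a bounded amount. This contradicts $\sigma(\widetilde X)=0$.

Several ideas are borrowed. The polynomial $\Phi_n^2$ and the plan of
modifying a slice ``seed'' knot are Kim's, building on Livingston
\cite{Liv}. Our modification is a case of the satellite construction of
\cite[Section 3]{COT2}, and Lemma~\ref{lem:survive} is a relative of
\cite[Theorem 4.4]{COT1}. Playing growth in a sequence of cyclic covers
against a uniform bound is an idea of Casson and Gordon \cite{CG1}.
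Separating knots by primes goes back to Jiang \cite{J}, and varying the
curve of a satellite construction instead of its companion appears in work
of Franklin \cite{Fra}.

Section~\ref{sec:seed} constructs the seed knot and
Section~\ref{sec:filtration} recalls the definition of solvability. The
knots $K_i$ are built in Section~\ref{sec:knots}, where part (ii) of the
theorem is proved. Section~\ref{sec:covers} gives the two facts about finite
covers that we need, and Section~\ref{sec:proof} proves part (i).

\section{Construction of a seed knot and its slice disk}
\label{sec:seed}

Fix $n$ as in Theorem~\ref{thm:main}. Put $f=\Phi_n=\sum_s c_st^s$ and
$\Lambda=\bbz[t^{\pm1}]$. For a space with first homology $\bbz$,
coefficients in $\Lambda$ or in a quotient of $\Lambda$ are twisted by the
infinite cyclic cover. We have $f(1)=1$ and $f(t^{-1})\doteq f(t)$, where
$\doteq$ is equality up to a unit. So the involution of $\Lambda$ descends
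to $\Lambda/f$, and intersection forms with coefficients in $\Lambda/f$ are
defined.

\begin{prop}
\label{prop:seed}
There are a slice disk $D\subset B^4$ with boundary $R$ and exterior $E$, a
null-homologous loop $y$ in $S^3\setminus R$, and a twisted $2$-chain $h$ in
$E$ with coefficients in $\Lambda$, such that:
\begin{itemize}
\item[(i)] $\partial h=f(t)\,y$, so that $h$ defines a class in
$H_2(E;\Lambda/f)$;
\item[(ii)] the Alexander polynomial of $R$ is $f^2$;
\item[(iii)] $h\cdot h\neq0$ in $\Lambda/f$.
\end{itemize}
\end{prop}

\begin{proof}
We use dotted circle notation \cite[Sections 5.4 and 6.2]{GS}. Take a dotted
unlink $O_x\cup O_y$ with meridians $x$ and $y$, and consider the word
\[
\prod_s x^sy^{c_s}x^{-s}.
\]
Since $\sum c_s=1$, setting $x=1$ reduces the word to $y$. It is therefore
represented by a knot $\gamma$ obtained from a meridian of $O_y$ by band
sums with small meridians of $O_x$. Let $E$ be the result of attaching a
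2-handle $h$ along $\gamma$, with a framing to be chosen below. If $O_x$ is
erased, the bands retract and $\gamma$ becomes a meridian of $O_y$, so the
remaining handles cancel to give $B^4$. Hence $E$ is the exterior of a disk
$D\subset B^4$, namely the disk bounded by $O_x$. The loop $y$ lies in the
complement of $R=\partial D$, and it is null-homologous there because
$f(1)=1$.

The cellular chain complex of $E$ over $\Lambda$ has
\[
\partial h=f(t)\,y,\qquad \partial y=0,\qquad \partial x=t-1 .
\]
This gives (i). It also gives $H_1(E;\Lambda)\cong H^2(E;\Lambda)\cong
\Lambda/f$ and $H_2(E;\Lambda)=H^3(E;\Lambda)=0$. By duality, the sequence
of the pair $(E,\partial E)$ becomes
\[
0\to\Lambda/f\to H_1(\partial E;\Lambda)\to\Lambda/f\to0,
\]
which proves (ii).

For (iii), add a split $(+1)$-framed unknot to the diagram and slide $h$
over it. This raises the framing of $\gamma$ by one and leaves $\gamma$
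unchanged. Thus the manifold $E'$ built with the higher framing embeds in
$E\#\mathbb{CP}^2$, and its class $h'$ maps to $h+[\mathbb{CP}^1]$. It
follows that $h'\cdot h'=h\cdot h+1$, so at least one of $E$ and $E'$
satisfies (iii).
\end{proof}

The ring $\Lambda/f$ is a free abelian group. So for all but finitely many
primes $p$,
\begin{equation}
\label{eq:good}
h\cdot h\neq0\quad\text{in }\Lambda/(p,f).
\end{equation}
List the primes satisfying \eqref{eq:good} as $p_1<p_2<\cdots$, and put
\[
w_1=1,\qquad w_i=p_1p_2\cdots p_{i-1}\quad(i\ge2).
\]

\section{The filtration at levels $(1)$ and $(1.5)$}
\label{sec:filtration}

We recall the definitions from \cite[Sections 7 and 8]{COT1}. Manifolds are
oriented and may be topological, and $M_K$ is zero surgery on a knot $K$.
For a 4-manifold $W$, let $W^{(k)}$ be the cover corresponding to the $k$th
derived subgroup $\pi_1(W)^{(k)}$. Let $\lambda_k$ and $\mu_k$ be the
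equivariant intersection and self-intersection forms on $H_2(W^{(k)})$. A
\emph{$(k)$-surface} is a closed connected surface immersed in $W$ together
with a lift to $W^{(k)}$.

\begin{definition}
Let $W$ be a compact connected spin 4-manifold with $\partial W=M_K$, such
that $H_1(M_K)\to H_1(W)$ is an isomorphism and $H_2(W)$ has rank $2g$. It
is a \emph{$(1)$-solution} for $K$ if it contains $(1)$-surfaces
$\ell_1,\dots,\ell_g,d_1,\dots,d_g$ with
\[
\lambda_1(\ell_r,\ell_s)=0,\qquad \mu_1(\ell_r)=0,\qquad
\lambda_1(\ell_r,d_s)=\delta_{rs}.
\]
It is a \emph{$(1.5)$-solution} if, in addition, the $\ell_r$ are
$(2)$-surfaces on which $\lambda_2$ and $\mu_2$ vanish. Knots that have such
solutions are called \emph{$(1)$-solvable} and \emph{$(1.5)$-solvable}.
Their classes form the subgroups $\scrf_{(1.0)}$ and $\scrf_{(1.5)}$.
\end{definition}

We will use two immediate consequences. First,
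$H_3(W)\cong H^1(W,M_K)=0$, so $\chi(W)=2g$. Second, let $W$ be a
$(1.5)$-solution, and consider a cover of $W$ whose components are covered
by $W^{(2)}$. The $\ell_r$ lift to this cover. Any two lifts, equal or not,
have intersection number zero, because this number is a sum of coefficients
of some $\lambda_2(\ell_r,\ell_s)$.

\section{Constructing $(1)$-solvable knots}
\label{sec:knots}

We obtain $K_i$ by twisting $R$ along an unknotted curve. By changing
crossings of $y$ with itself, homotope it in $S^3\setminus R$ to an unknot
$\eta$. Since $\eta$ has linking number zero with $R$, it has a tubular
neighborhood $T$ that misses some Seifert surface $F$ of $R$. Let
$\eta_i\subset T$ be the $(w_i,1)$-cable of $\eta$. It is an unknot and is
homotopic in $T$ to $\eta^{w_i}$. Let $\alpha_i\subset T$ be an untwisted
Whitehead double of $\eta_i$, which is again an unknot, and let $\alpha_i'$
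be a small meridian of $\alpha_i$.

Attach 2-handles to $B^4$ along the Hopf link $\alpha_i\cup\alpha_i'$, with
framings $0$ and $2$ respectively. The result $B_i$ is a spin manifold with
boundary $S^3$. Define $K_i$ to be $R$, viewed in this new $S^3$.
Equivalently, $K_i$ is obtained from $R$ by two full twists along
$\alpha_i$. Let $V_i$ be the exterior of $D$ in $B_i$, so that $V_i$ is $E$
with the two handles attached.

The cores of the handles extend to spheres $a$ and $b$ in $V_i$ as follows.
Undoing the clasp of $\alpha_i$ gives an immersed disk with a single double
point, lying in a collar $T\times I\subset E$. We choose the clasp so that
this double point is negative, and cap the disk with the core to get $a$.
The loop in $a$ through the double point, which we call the \emph{double
point loop}, is homotopic to $y^{\pm w_i}$. Capping a small disk bounded by
$\alpha_i'$ gives an embedded sphere $b$ that meets $a$ transversely in one
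point. With suitable orientations,
\begin{equation}
\label{eq:ab}
a\cdot a=0,\qquad a\cdot b=1,\qquad b\cdot b=2.
\end{equation}
Since the double point is negative, the normal bundle of $a$ has Euler
number $2$. So a lift $\tilde a$ of $a$ to a regular cover satisfies
\begin{equation}
\label{eq:lift}
\tilde a\cdot\tilde a=
\begin{cases}
0&\text{if the double point loop lifts to a loop},\\
2&\text{otherwise, since then $\tilde a$ is embedded}.
\end{cases}
\end{equation}

\begin{prop}
\label{prop:solvable}
The knot $K_i$ has the same Seifert form as $R$, and $V_i$ is a
$(1)$-solution for $K_i$.
\end{prop}

\begin{proof}
The curves $\alpha_i$ and $\alpha_i'$ are null-homotopic in $T$. So surgery
on them does not change linking numbers of curves outside $T$. Hence $F$ is
a Seifert surface for $K_i$ with the same Seifert form, and
$\partial V_i=M_{K_i}$. Also $V_i\simeq E\vee S^2\vee S^2$, so
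$H_1(V_i)\cong\bbz$ is generated by a meridian and $H_2(V_i)$ has basis
$a,b$. The manifold $V_i$ is spin because $B_i$ is.

The double point loop is null-homologous, so $a\cup b$ lifts to disjoint
copies in the infinite cyclic cover. Thus \eqref{eq:ab} also holds for
$\lambda_1$. Finally $\mu_1(a)=0$, because
$\lambda_1(a,a)=\mu_1(a)+\overline{\mu_1(a)}$ and the deck group $\bbz$ has
no 2-torsion. Take $\ell_1=a$ and $d_1=b$.
\end{proof}

\begin{prop}
\label{prop:CG}
The knots $K_i$ satisfy part \textup{(ii)} of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
A linear combination $K$ of the $K_i$ has the Seifert form of a slice knot,
and its Alexander polynomial is a power of $f$. Let $q$ be a prime power. By
Fox's formula (see \cite[Lemma 2.2]{Fr1}), the first homology of the
$q$-fold branched cover of $K$ has order $|\prod_{\omega^q=1}
\Delta_K(\omega)|$, where $0$ stands for infinite order. This is a power of
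the absolute value of the resultant of $f$ and $t^q-1$.

For any prime $p$, the multiplicative order of a root of $\Phi_n$ in
$\overline{\bbf}_p$ is the prime-to-$p$ part of $n$. That number has at
least two prime factors, so it does not divide $q$. Hence no prime divides
the resultant, and the cover is a homology sphere. (This is one direction of
Livingston's theorem in \cite{Liv}.) Only the trivial character remains. The
Casson-Gordon invariant of the trivial character vanishes for every
algebraically slice knot \cite[Corollary B2]{Lit}.
\end{proof}

\section{Signatures and homology of finite covers}
\label{sec:covers}

Our obstruction is the following classical fact. For smooth manifolds it
follows from Hirzebruch's signature formula, and for topological manifolds
see \cite{S}.

\begin{thm}
\label{thm:mult}
If $\widetilde X\to X$ is a finite cover of a closed oriented $4$-manifold,
then $\sigma(\widetilde X)$ is the degree of the cover times $\sigma(X)$.
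\end{thm}

We also need a standard estimate for $p$-fold covers. It applies to compact
topological manifolds, since they are homotopy equivalent to finite
complexes \cite{W}.

\begin{lem}
\label{lem:rank}
Let $p$ be a prime and $\widetilde Z\to Z$ a regular $p$-fold cover of a
finite complex. Let $S\subset H_2(\widetilde Z;\bbz)$ be a finite set
invariant under the deck group $G$. Let $U\subset H_2(\widetilde Z;\bbr)$
and $\overline U\subset H_2(Z;\bbf_p)$ be the subspaces spanned by the
images of $S$. Then $\codim U\le p\codim\overline U$.
\end{lem}

\begin{proof}
Take the cellular chain complex of $\widetilde Z$, which is free over
$\bbz G$. For each element of $S$, add a free generator in degree 3 whose
boundary represents that element. Call the result $C$. The two codimensions
are the dimensions of $H_2(C\otimes_{\bbz}\bbr)$ and
$H_2(C\otimes_{\bbz G}\bbf_p)$. The chain groups of the first complex have
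$p$ times the dimension of those of the second. So it suffices to show that
its boundary maps have at least $p$ times the rank.

Suppose a matrix over $\bbz G$ has an $r\times r$ submatrix that becomes
invertible over $\bbf_p$. The ring $\bbf_pG\cong\bbf_p[s]/(s-1)^p$ is local
with residue field $\bbf_p$, so the submatrix is invertible over $\bbf_pG$.
Viewed as a $pr\times pr$ integer matrix, it has determinant prime to $p$,
and so it has rank $pr$ over $\bbr$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

By Propositions~\ref{prop:seed}, \ref{prop:solvable} and \ref{prop:CG}, only
part (i) remains. Suppose that
\[
K=\epsilon_1K_{i_1}\#\cdots\#\epsilon_mK_{i_m},\qquad m\ge1,\quad
\epsilon_j=\pm1,
\]
has a $(1.5)$-solution $W$, where no index occurs with both signs. After
reordering, and replacing $K$ by $-K$ if necessary, we may assume that $i_1$
is the smallest index and that $\epsilon_1=1$. Put $p=p_{i_1}$. Then
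\begin{equation}
\label{eq:p}
p\nmid w_{i_1},\qquad\text{and}\qquad p\mid w_{i_j}\ \text{ whenever }
\epsilon_j=-1 .
\end{equation}

Let $V$ be the exterior of the disk in the boundary connected sum of the
pairs $\epsilon_j(B_{i_j},D)$. It is the union of the manifolds
$\epsilon_jV_{i_j}$, glued along solid torus neighborhoods of meridians.
Thus $\partial V=M_K$, $H_1(M_K)\cong H_1(V)$ and $\chi(V)=2m$. Form the
closed manifold
\[
X=V\cup_{M_K}-W,\qquad H_1(X)\cong\bbz,\qquad\chi(X)=2(g+m).
\]
It contains the following mutually disjoint subsets:
\begin{itemize}
\item the interior of $W$, with its surfaces $\ell_r$ and $d_r$;
\item a pair of spheres $a_j\cup b_j$ from each summand, whose intersection
numbers are those of Section~\ref{sec:knots} multiplied by $\epsilon_j$;
\item the copy of $E$ in the first summand, with a collar removed.
\end{itemize}
From now on $y$ and $h$ refer to this copy of $E$.

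On the $2(g+m)$ classes $\ell_r,a_j,d_r,b_j\in H_2(X;\Lambda)$, listed in
this order, the intersection form has the invertible matrix
\begin{equation}
\label{eq:gram}
\begin{pmatrix}0&J\\J&*\end{pmatrix},\qquad
J=\operatorname{diag}(\pm1,\dots,\pm1).
\end{equation}
Since $H_2(X;\bbq)$ has dimension $2(g+m)$, setting $t=1$ shows that
$\sigma(X)=0$.

Put $\Lambda_p=\bbf_p[t^{\pm1}]$ and $A=H_1(X;\Lambda_p)$. For the $N$-fold
cyclic cover $X_N$ of $X$ we have Milnor's exact sequence \cite{M}
\begin{equation}
\label{eq:milnor}
A\xrightarrow{\ t^N-1\ }A\to H_1(X_N;\bbf_p)\to\bbf_p\to0 .
\end{equation}
The case $N=1$ shows that $t-1$ maps $A$ onto itself. So the finitely
generated $\Lambda_p$-module $A$ has no free summand, and it is therefore
finite.

\begin{lem}
\label{lem:survive}
The class of $y$ in $A$ is nonzero.
\end{lem}

\begin{proof}
The modules $H_k(X;\Lambda_p)$ are torsion for $k=0,1$, and hence for
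$k=3,4$ by duality. So $H_2(X;\Lambda_p)$ has rank $\chi(X)=2(g+m)$. Let $L$
be the submodule spanned by the $\ell_r,a_j,d_r,b_j$. By \eqref{eq:gram},
$L$ is free of the same rank and $H_2(X;\Lambda_p)=L\oplus L^\perp$. Thus
$L^\perp$ is torsion, so it pairs trivially with all of $H_2(X;\Lambda_p)$.

Consider the Bockstein sequence
\[
H_2(X;\Lambda_p)\to H_2(X;\Lambda_p/f)\to A,
\]
and write the first map as $z\mapsto[z]$. The second map sends $h$ to $y$,
because $\partial h=f(t)\,y$. If $y=0$, then $h=[z]$ for some $z=z_1+z_2$
with $z_1\in L$ and $z_2\in L^\perp$. Now $h\cdot[z_1]=0$, since our copy of
$E$ misses the surfaces spanning $L$. Also $h\cdot[z_2]=0$, since it is the
reduction of $z\cdot z_2=0$. Hence $h\cdot h=0$ in $\Lambda_p/f$, contrary
to \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu=\dim_{\bbf_p}A$, and let $N_0$ be the order of the automorphism $t$
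of $A$. Put $k=2p\nu+2$ and $N=kN_0$. By \eqref{eq:milnor}, $A$ is a
subspace of codimension one in $H_1(X_N;\bbf_p)$. So the Euler
characteristic and duality give
\begin{equation}
\label{eq:b2}
\dim H_2(X_N;\bbf_p)=2N(g+m)+2\nu .
\end{equation}
By Lemma~\ref{lem:survive} there is a linear map
$\phi\colon H_1(X_N;\bbf_p)\to\bbf_p$ with $\phi(y)\neq0$. Let
$\widetilde X\to X_N$ be the corresponding $p$-fold cover. Let $\beta^-$ be
the largest dimension of a negative definite subspace of
$H_2(\widetilde X;\bbr)$. This space has dimension at least
$\chi(\widetilde X)-2=2pN(g+m)-2$. Its intersection form is nondegenerate,
and has signature zero by Theorem~\ref{thm:mult}. Hence
\begin{equation}
\label{eq:lower}
\beta^-\ge pN(g+m)-1 .
\end{equation}
We contradict this by finding a large subspace on which the form is positive
semidefinite.

First consider $W$. The group $\pi_1(X_N)$ contains $\pi_1(X)^{(1)}$, so
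$\pi_1(\widetilde X)$ contains $\pi_1(X)^{(2)}$. By
Section~\ref{sec:filtration}, the $\ell_r$ lift to $\widetilde X$, and their
lifts span a subspace $U\subset H_2(\widetilde X;\bbr)$ on which the form
vanishes. The $Ng$ lifts of the $\ell_r$ to $X_N$ are linearly independent
in $H_2(X_N;\bbf_p)$, because the lifts of the $d_r$ are dual to them. So
Lemma~\ref{lem:rank} and \eqref{eq:b2} give
\begin{equation}
\label{eq:U}
\codim U\le pN(g+2m)+2p\nu .
\end{equation}

Next consider $V$. The pairs $a_j\cup b_j$ lift to $Nm$ disjoint copies in
$X_N$. Fix one copy $a\cup b$, and let $\epsilon$ be the sign of its
summand. Above it in $\widetilde X$ lie $p$ disjoint lifts of $b$, each of
square $2\epsilon$. Each lift $\tilde a$ of $a$ meets exactly one lift
$\tilde b$ of $b$. By \eqref{eq:ab}, the class $e=2\tilde a-\tilde b$ is
orthogonal to every lift of $b$, and
$e\cdot e=4\,\tilde a\cdot\tilde a-2\epsilon$. We evaluate this using
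\eqref{eq:lift}, in two cases.
\begin{itemize}
\item[(a)] Suppose $\phi$ vanishes on the double point loop of $a$. Then
$a\cup b$ lifts to $p$ disjoint copies and $e\cdot e=-2\epsilon$. Each copy
carries a class of positive square, either $\tilde b$ or $e$. We get $p$
orthogonal classes of positive square.
\item[(b)] Suppose it does not. In $H_1(X_N)$, a double point loop from the
$j$th summand is divisible by $w_{i_j}$, so \eqref{eq:p} forces
$\epsilon=1$. Then $e\cdot e=6$. The lifts of $b$, together with one class
$e$, are $p+1$ orthogonal classes of positive square.
\end{itemize}
The double point loops of the $N$ copies of $a_1$ represent
$\pm w_{i_1}t^cy$ for $0\le c<N$. We have $t^cy=y$ whenever $N_0$ divides
$c$, and $p\nmid w_{i_1}$. So case (b) occurs at least $k$ times. Classes
lying over different copies are orthogonal. Altogether we obtain a positive
definite subspace $P$ with
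\begin{equation}
\label{eq:P}
\dim P\ge pNm+k .
\end{equation}

The subspaces $U$ and $P$ are orthogonal, because they are carried by
disjoint subsets of $\widetilde X$. Also $U\cap P=0$, because the form
vanishes on $U$. So the form is positive semidefinite on $U\oplus P$, which
therefore meets every negative definite subspace trivially. By \eqref{eq:U}
and \eqref{eq:P},
\[
\beta^-\le\codim(U\oplus P)\le pN(g+m)+2p\nu-k=pN(g+m)-2 .
\]
This contradicts \eqref{eq:lower}. Hence $K$ is not $(1.5)$-solvable, and
the $K_i$ are linearly independent in $\scrf_{(1.0)}/\scrf_{(1.5)}$.
\end{proof}

\end{document}
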